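\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}
\tikzset{int/.style={circle,draw,fill,inner sep=1pt}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\GC}{\mathrm{GC}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Hairy graphs, points on the core, and a Massey product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorems of Turchin and Willwacher that describe hairy graph cohomology by graph complexes with coefficients in representations of $\Out(F_r)$. Hairs are regarded as points moving on the core of a graph. The brackets with the line and with the tripod are then inverted by explicit formulas: attaching a hair in even codimension, and a Massey product with two hairs in odd codimension.
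\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the complexes $\HGC_{m,n}$ spanned by connected graphs with univalent ``hairs'', for instance
\[
L=\begin{tikzpicture}[baseline=-.6ex]\draw (0,0)--(.9,0);\end{tikzpicture}\,,\qquad
T=\begin{tikzpicture}[baseline=-.6ex,scale=.5]
\node[int] (a) at (0,0){};
\draw (a)--(90:1) (a)--(210:1) (a)--(330:1);
\end{tikzpicture}\,,\qquad
\begin{tikzpicture}[baseline=-.6ex,scale=.5]
\draw (0,0) circle (1);
\node[int] (a) at (0,1){};\node[int] (b) at (0,-1){};
\node[int] (c) at (1,0){};\node[int] (e) at (-1,0){};\node[int] (f) at (1.8,0){};
\draw (a)--(b) (c)--(f) (f)--(2.5,.5) (f)--(2.5,-.5) (e)--(-1.9,0);
\end{tikzpicture}\,.
\]
The differential splits a vertex in two, and the integers $m,n$ govern degrees and signs. The complexes carry a Lie bracket, and for $n-m\geq3$ they compute the rational homotopy of spaces of long embeddings modulo immersions \cite{AT,FTW}. The graphs of loop order $r$ with $h$ hairs span a finite dimensional subcomplex $\HGC^{r,h}_{m,n}$.

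Turchin and Willwacher \cite{TW} related these subcomplexes to the complexes $\GC^r_V$ of hairless graphs decorated by a representation $V$ of $\Out(F_r)$. Our aim is a simpler proof of their two main theorems, which we now state. Let $\K$ be a field of characteristic zero, let $H_1=H_1(F_r;\K)$, and let $\Det=\wedge^rH_1$. We abbreviate
\[
\cE(V)=H\bigl(\GC^r_{\Det^{\otimes n}\otimes V}\bigr),\qquad N_h=nr+(h-1)(n-m-2)-2 .
\]
The factor $\Det^{\otimes n}$ is trivial for even $n$ and equals $\Det$ for odd $n$.

\begin{thm}[{\cite[Theorem 1]{TW}}]\label{thm:even}
Suppose that $n-m$ is even, $r\geq2$ and $h\geq1$. There is a decomposition of complexes $\HGC^{r,h}_{m,n}=\HGC^{r,h,I}_{m,n}\oplus\HGC^{r,h,II}_{m,n}$ with
\[
H(\HGC^{r,h,I}_{m,n})\cong\cE(S^hH_1)[N_h],\qquad
H(\HGC^{r,h,II}_{m,n})\cong\cE(S^{h-1}H_1)[N_h+1].
\]
The map $[L,-]$ vanishes on $\HGC^{r,h,II}_{m,n}$ and restricts to an isomorphism $\HGC^{r,h,I}_{m,n}\to\HGC^{r,h+1,II}_{m,n}$. In cohomology this isomorphism is the identity of $\cE(S^hH_1)$.
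\end{thm}

For odd $n-m$ other representations appear. Give $x$ degree $0$ and weight $1$, and consider the Hochschild--Pirashvili homology of $\K[x]/x^2$ on a wedge $W_r$ of $r$ circles. Its part of weight $h$ and homological degree $h$ is a representation $B^h_r$ of $\Out(F_r)$.

\begin{thm}[{\cite[Theorem 2]{TW}}]\label{thm:odd}
Suppose that $n-m$ is odd, $r\geq2$ and $h\geq1$. In the filtration by defect
\[
\HGC^{r,h}_{m,n}=F_0^{r,h}\supset F_1^{r,h}\supset\dots\supset F^{r,h}_{h+1}=0,
\]
the quotients $F_k^{r,h}/F^{r,h}_{k+1}$ with $k\geq2$ are acyclic. The two remaining columns of the spectral sequence are
\[
E_1^{0*}\cong\cE(B^h_r)[N_h],\qquad
E_1^{1*}\cong\begin{cases}\cE(\K)[nr-1],&h=1,\\ 0,&h=2,\\ \cE(B_r^{h-2})[N_h+1],&h\geq3,\end{cases}
\]
and $d_1=0$ for $h\leq2$. The map $[T,-]$ takes $F^{r,h}_k$ into $F^{r,h+2}_{k+1}$. On the first page it kills $E_1^{1*}$, and it maps the column $E_1^{0*}$ for $(r,h)$ onto the column $E_1^{1*}$ for $(r,h+2)$ by the identity of $\cE(B^h_r)$.
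\end{thm}

In both statements, non-zero constants are absorbed into the identifications.

The proof in \cite{TW} works with Hochschild--Pirashvili complexes of the Chevalley--Eilenberg algebra of an $L_\infty$ coalgebra. It uses the formality of this algebra, the formality of a coefficient system, and the description of both homology representations in \cite{TW2}. The tripod then requires a separate chain homotopy in a dual system of coalgebras.

Our proof needs only cellular homology, homotopy invariance and the K\"unneth formula. Its main point is a formula inverting the transpose $\theta$ of the tripod bracket. Fix a vertex of the core. Let $x$ attach a hair there, let $y$ attach two hairs on a common stem, and let $d'$ be the part of the contraction differential that preserves the core. For a $d'$-cycle $q$ of defect zero one has $xq=d'p$ for some $p$, and
\begin{equation}\label{eq:main}
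\theta(yq-xp)=q,
\end{equation}
because only the newly attached stem can be removed. The cycle $yq-xp$ is the Massey product $\langle x,x,q\rangle$. This one identity both determines the second column in Theorem~\ref{thm:odd} and proves the assertion about $T$. No chain homotopy for the bracket is needed, and no formula for the action of $\Out(F_r)$. To our knowledge this argument is new. For Theorem~\ref{thm:even}, whose original proof is already short, the gain is smaller.

The other ingredients are known, and we reprove each of them. Cores, the defect, and the weights $\val(v)-2$ in Section~\ref{s:even} come from \cite{TW}. The complex $(P,\partial)$ in Section~\ref{s:HH} is the de Rham complex of \cite{TW2}. Discarding graphs with two hairs at a vertex is the algebraic form of a contractibility theorem of Chan, Galatius and Payne \cite{CGP}. The relation between Hochschild--Pirashvili homology and configuration spaces is explained by Gadish and Hainaut \cite{GH}, following H\^o. The closest later work is that of Bibby, Chan, Gadish and Yun \cite{BCGY1,BCGY2}. They use the same configuration cells to obtain the two-row spectral sequence for labelled hairs and even $n$; their theorem does not address the brackets. An earlier treatment of the tripod, through a twisted differential, is in \cite{TWCerf}.

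\subsection*{Structure of the paper}
Section~\ref{s:HH} computes the homology of configurations on a graph. Section~\ref{s:graphs} defines the graph complexes and applies this computation to them. Theorems~\ref{thm:even} and~\ref{thm:odd} are proved in Sections~\ref{s:even} and~\ref{s:odd}.

\section{Notation}
The integers $m,n$ and $r\geq2$ are fixed. Homology has coefficients in $\K$, so it commutes with coinvariants of finite groups. The shift $[k]$ lowers cohomological degrees by $k$. For a finite set $S$ we write $\det S$ for the top exterior power of $\K^S$. The representation $\epsilon$ of the symmetric group $S_h$ is the sign representation if $n-m$ is even, and is trivial if $n-m$ is odd. Graphs may have loops and multiple edges.

\section{Recollection: Higher Hochschild homology and configurations}\label{s:HH}

For a space $X$, let $\Delta\subset X^h$ consist of the tuples with two equal entries. Put
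\[
\cH^{h,k}(X)=\bigl(H_{h-k}(X^h,\Delta)\otimes\epsilon\bigr)_{S_h}.
\]
This is a homotopy invariant functor of $X$, since a homotopy applied to all coordinates preserves $\Delta$. Adjoining a point $v\in X$ to every tuple gives a map $x_v\colon\cH^{h,k}(X)\to\cH^{h+1,k+1}(X)$.

For a graph $\Gamma$, the space $\Gamma^h/\Delta$ has a cell structure whose cells, apart from the base point, are permuted freely by $S_h$. An orbit of cells is specified by a set of $k$ occupied vertices and by the number of points inside each edge, with $h$ points in total. The points cut the edges, taken of unit length, into segments. The lengths of the segments identify the cell with a product of simplices, of dimension $h-k$.

\begin{lemma}\label{l:conf}
Let $\Gamma$ be a connected graph of loop order $r$ and let $v$ be a vertex. Then $\cH^{h,k}(\Gamma)=0$ for $k\neq0,1$. Moreover:
\begin{itemize}
\item[(a)] For even $n-m$ there are natural isomorphisms $\cH^{h,0}(\Gamma)\cong S^hH_1(\Gamma)\cong\cH^{h+1,1}(\Gamma)$, whose composite is $x_v$.
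\item[(b)] For odd $n-m$ one has $\cH^{h,0}(W_r)=B^h_r$ as representations, and $\cH^{2,1}(\Gamma)=0$. If $h\geq1$, then $x_v$ vanishes on $\cH^{h,0}(\Gamma)$, and $\dim\cH^{h+2,1}(\Gamma)=\dim\cH^{h,0}(\Gamma)$.
\end{itemize}
\end{lemma}

\begin{proof}
Regard graphs as simplicial sets.

(a) Each simplex of $\Delta$ is fixed by a transposition, so $\Delta$ contributes nothing after tensoring with $\epsilon$. The K\"unneth formula gives $(H_*(\Gamma)^{\otimes h}\otimes\epsilon)_{S_h}$. Here classes in $H_1(\Gamma)$ commute, and the class of $v$ squares to zero.

(b) By definition \cite{Pir}, the Hochschild--Pirashvili homology of $\K[x]/x^2$ on $X$ is that of the simplicial vector space $j\mapsto(\K[x]/x^2)^{\otimes X_j}$. In weight $h$, the $h$-element subsets of $X_j$ form a basis, and a face map kills a subset exactly when it identifies two of its elements. This is the complex $C_*(X^h,\Delta)_{S_h}$, naturally in $X$. Hence $\cH^{h,0}(W_r)=B^h_r$.

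For the rest, collapse a spanning tree to reduce to $\Gamma=W_r$. Write $t^j$ for the simplex of $j$ points on one petal. Its first and last facets put a point at $v$, with signs $1$ and $(-1)^j$, and its other facets lie in $\Delta$. Thus the cellular complex is
\[
P^h\longrightarrow x_vP^{h-1},\qquad p\longmapsto x_v\,\partial p,
\]
where $(P,\partial)$ is the $r$-th tensor power of the complex
\[
\K[t],\qquad \deg t=1,\qquad \partial t^{2j}=2t^{2j-1}\quad(j\geq1),\qquad \partial t^{2j+1}=0=\partial 1,
\]
and $P^h$ is its part of degree $h$. By the K\"unneth formula, $(P,\partial)$ is exact in positive degrees. So for $h\geq1$ we have $\cH^{h,0}=\ker(\partial|_{P^h})=\partial P^{h+1}$, which $x_v$ sends to boundaries. For $h\geq0$ we have
\[
\cH^{h+2,1}\cong P^{h+1}/\partial P^{h+2}\cong\partial P^{h+1}.
\]
The last space is $\cH^{h,0}$ if $h\geq1$, and zero if $h=0$.
\end{proof}

\section{Decorated and hairy graph complexes}\label{s:graphs}

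\subsection{Decorated graph complexes}
A \emph{core graph} is a connected graph $\Gamma$ of loop order $r$ with all valences at least $3$. A representation $V$ of $\Out(F_r)$ defines vector spaces $V(\Gamma)$, functorial under homotopy equivalences, by transport along equivalences $W_r\to\Gamma$. For example, the representation $\cH^{h,k}=\cH^{h,k}(W_r)$ gives $\Gamma\mapsto\cH^{h,k}(\Gamma)$. Set
\[
\G^r_V=\bigoplus_{[\Gamma]}\bigl(V(\Gamma)\otimes\det E\Gamma\bigr)_{\Aut\Gamma},
\]
where $E\Gamma$ is the edge set and the sum is over isomorphism classes of core graphs. The differential is the sum of the contractions of non-loop edges. The complex $\GC^r_V$ is the dual of $\G^r_V$, with $\Gamma$ in degree $|E\Gamma|$.

\subsection{Hairy graph complexes}
A \emph{hairy graph} $G$ is a connected graph with univalent \emph{external} vertices and at least trivalent \emph{internal} vertices. A \emph{hair} is an external vertex together with its edge. The other edges are \emph{internal}. External vertices, internal vertices and edges have degrees $m$, $n$ and $1-n$, and the degree of $G$ is the sum of these minus $m$. An orientation orders all these elements, subject to the Koszul rule, and directs the edges; reversing an edge gives the sign $(-1)^n$. The oriented graphs span $\HGC_{m,n}$. The differential $\delta$ splits an internal vertex into two, joined by a new edge, in all ways.

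We use the equivalent description of an orientation as a generator of
\[
\det(\text{internal edges})\otimes\det(\text{hairs})^{\otimes(n-m-1)}\otimes\bigl(\wedge^rH_1(G)\bigr)^{\otimes n}.
\]
For even $n$ the equivalence is immediate. For odd $n$, the exact sequence $0\to H_1(G)\to C_1(G)\to C_0(G)\to\K\to0$ trades an ordering of all vertices and directions of all edges for an ordering of all edges and an orientation of $H_1(G)$, as in \cite{CV}. A new vertex with an edge directed to it adds an acyclic piece to $C_*(G)$, and so counts simply as a new edge. Thus internal edges are odd, hairs are odd exactly when $n-m$ is even, and operations put new edges and hairs first in the order. We ignore overall signs of operators that depend only on the gradings.

Pairing two graphs by the signed number of isomorphisms between them identifies the dual of $\HGC^{r,h}_{m,n}$ with a complex $\cG^h$ spanned by the same graphs. Its differential $d$ is the sum of the contractions of internal non-loop edges, each edge being moved to the first position and removed. We also allow $h=0$.

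\subsection{Hairy graphs over a fixed core}
Repeatedly removing univalent vertices from $G$, with their edges, leaves a subdivision of a core graph $\Gamma$, the \emph{core} of $G$. The graph $G$ is obtained by hanging rooted trees at the vertices of this subdivision. Call an internal vertex of $G$ \emph{free} if it is not a vertex of $\Gamma$. The \emph{defect} of $G$ is
\[
k=h-\#\{\text{free vertices}\}=\sum_{v\in\Gamma}\bigl(\val_G(v)-\val_\Gamma(v)\bigr)+\sum_{v\text{ free}}\bigl(\val_G(v)-3\bigr).
\]
The second equality holds because $\sum(\val-2)$ is $2r-2+h$ over the internal vertices of $G$ and $2r-2$ over the vertices of $\Gamma$. Thus $0\leq k\leq h$, and
\begin{equation}\label{eq:zero}
k=0\iff\text{all free vertices are trivalent and nothing hangs at a vertex of }\Gamma.
\end{equation}
Equivalently, $k$ is the number of contractions that produce $G$ from a graph as in \eqref{eq:zero} with the same core, which is the definition in \cite{TW}. Counting vertices and edges gives
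\begin{equation}\label{eq:deg}
\deg G=|E\Gamma|-N_h-k.
\end{equation}

Write $d=d'+d''$. The part $d'$ contracts edges with a free endpoint; it preserves the core and raises the defect by one. The part $d''$ contracts unsubdivided edges of the core and preserves the defect. Let $K^h(\Gamma)$ be spanned by the oriented graphs with $h$ hairs whose core is identified with $\Gamma$. We grade it by defect and give it the differential $d'$. Then
\[
(\cG^h,d')=\bigoplus_{[\Gamma]}K^h(\Gamma)_{\Aut\Gamma}.
\]
For a vertex $v$ of $\Gamma$, let $x_v\colon K^h(\Gamma)\to K^{h+1}(\Gamma)$ attach a hair at $v$. It commutes with $d'$ in the graded sense.

\begin{prop}\label{p:fibre}
There are isomorphisms
\[
H^k(K^h(\Gamma))\cong\cH^{h,k}(\Gamma)\otimes\Det(\Gamma)^{\otimes n}\otimes\det E\Gamma,
\]
compatible with the maps $x_v$, with isomorphisms of cores, and with contractions of core edges. Consequently, by \eqref{eq:deg}, the dual of the complex $\bigl(H^k(\cG^h,d'),d''\bigr)$ has cohomology $\cE(\cH^{h,k})[N_h+k]$.
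\end{prop}

\begin{proof}
Let $R\subset K^h(\Gamma)$ be spanned by the graphs with two hairs at a common vertex. These are exactly the graphs in which some hanging tree has at least two hairs. The condition is preserved by all contractions and by $x_v$.

We claim that $R$ is acyclic. Filter it by the number of edges of the subdivided core. The associated graded is a sum of tensor products of complexes $A_j$ of rooted trees with $j$ hairs, one factor for each vertex of the subdivision. Every summand has a factor with $j\geq2$. In such an $A_j$, the trees whose root has valence at least $2$ span a subcomplex. Contracting the root edge maps the trees with univalent root bijectively onto these. So $A_j$ is the cone of an isomorphism, and the claim follows.

The quotient $K^h(\Gamma)/R$ is spanned by subdivisions of $\Gamma$ with one hair at each new vertex and at $k$ of the old ones, where $k$ is the defect. These graphs index the orbits of $(h-k)$-cells of $\Gamma^h/\Delta$. Such a cell is a fibre of the map $\R_{>0}^{\text{segments}}\to\R^{E\Gamma}$ that adds lengths, so its orientation line is $\det(\text{segments})\otimes(\det E\Gamma)^{-1}$. Its facets are obtained by shrinking a segment of a subdivided edge, and a facet lies in $\Delta$ exactly when the contracted graph lies in $R$. The signs from permuting hairs give $\epsilon$. Hence $K^h(\Gamma)/R$ is the cellular complex computing $\cH^{h,*}(\Gamma)$, tensored with $\Det(\Gamma)^{\otimes n}\otimes\det E\Gamma$.

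This identification visibly respects $x_v$ and isomorphisms. The collapse $\Gamma\to\Gamma/e$ sends a cell with a point inside $e$ to a lower skeleton, and acts on the other cells by contracting $e$. So it induces the term of $d''$ belonging to $e$.
\end{proof}

\subsection{The brackets with $L$ and $T$}
The Lie bracket of two graphs is the signed sum of all ways of attaching a hair of one to an internal vertex of the other. To describe the two cases we need, consider the following hanging trees, drawn with the root at the bottom:
\[
\text{cherry: }\begin{tikzpicture}[baseline=1.5ex,scale=.45]
\node[int] (a) at (0,0){};\node[int] (b) at (0,1){};
\draw (a)--(b) (b)--(-.6,1.8) (b)--(.6,1.8);
\end{tikzpicture}
\qquad\qquad
\text{broom: }\begin{tikzpicture}[baseline=1.5ex,scale=.45]
\node[int] (a) at (0,0){};\node[int] (b) at (0,1){};
\draw (a)--(b) (b)--(-.7,1.8) (b)--(0,1.9) (b)--(.7,1.8);
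\end{tikzpicture}
\]
The internal edge of either tree is its \emph{stem}. A \emph{twig} means a hair if $n-m$ is even and a cherry if $n-m$ is odd. A twig is odd in both cases.

For even $n-m$, the bracket $[L,G]$ is twice the sum of all ways to attach a twig to an internal vertex of $G$. For odd $n-m$, the bracket $[T,G]$ is three times this sum, plus the sum of all ways to replace a hair by a broom. (The relative sign is dictated by $\delta T=0$; see the proof below.) A cherry has $2$ automorphisms and a broom has $6$. The transposes of $[L,-]$ and $[T,-]$ are therefore $2\theta$ and $6\theta$ respectively, where
\[
\theta G=\sum_{\text{twigs}}(G\text{ with the twig deleted})+\sum_{\text{brooms}}(G\text{ with the broom replaced by a hair}).
\]
A twig attached to a trivalent vertex contributes zero. Graphs with brooms vanish for even $n-m$. The operator $\theta$ preserves the core and lowers the defect by one, and the same formula defines it on the spaces $K^h(\Gamma)$.

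\begin{lemma}\label{l:theta}
On the spaces $K^h(\Gamma)$, the operator $\theta$ anticommutes with $d'$ and with the contraction of each core edge.
\end{lemma}

\begin{proof}
A term of $\theta d+d\theta$ cancels against the term with the two operations in the opposite order, unless the contraction is what makes the term of $\theta$ available. This happens only when $G$ has a twig at a trivalent, hence free, vertex. Let $a,b$ be the other two edges at that vertex. Since $r\geq2$, they are distinct and we may assume that $a$ is internal.

If $b$ is internal, then contracting $a$ or $b$ and deleting the twig gives the same graph with opposite signs. If $b$ is a hair and $n-m$ is even, then $G=0$. If $b$ is a hair and $n-m$ is odd, let $e$ be the stem of the twig. We can contract $a$ and delete the twig, or contract $e$ and replace the resulting broom by a hair. Both give the same graph, and they remove $a$ and $e$ in opposite orders, so they cancel.
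\end{proof}

\section{Proof of Theorem~\ref{thm:even}}\label{s:even}

Here hairs are odd, so a non-zero graph has at most one hair at each vertex and no larger hanging trees. Its free vertices are trivalent. The operators $x_v$ anticommute, and $\theta=\sum_{v\in\Gamma}\partial/\partial x_v$. Define
\[
s=\sum_{v\in\Gamma}\frac{\val_\Gamma(v)-2}{2r-2}\,x_v .
\]
The coefficients sum to $1$, so
\[
\theta^2=s^2=0,\qquad\theta s+s\theta=1 .
\]
They are also invariant under isomorphisms, and they add when an edge contraction merges two vertices. So $s$ acts on $\bigoplus_h\cG^h$ and anticommutes with $d'$ and $d''$. It follows that
\[
\cG^h=\cG^{h,I}\oplus\cG^{h,II},\qquad\cG^{h,I}=\ker\theta,\quad\cG^{h,II}=\ker s,
\]
as double complexes, and that $\theta\colon\cG^{h+1,II}\to\cG^{h,I}$ is an isomorphism with inverse $s$. Dualizing gives the decomposition of $\HGC^{r,h}_{m,n}$ and the assertions about $[L,-]$ on the level of complexes.

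By Proposition~\ref{p:fibre} and Lemma~\ref{l:conf}, the $d'$-homology lives in defects $0$ and $1$. As $\theta$ lowers the defect and $s$ raises it, $\theta$ kills $H^0(\cG^h,d')$ and $s$ kills $H^1(\cG^h,d')$. So these two spaces are the entire $d'$-homology of $\cG^{h,I}$ and $\cG^{h,II}$, respectively. When the $d'$-homology of a finite double complex lies in a single defect, its homology under $d''$ is the total homology. Proposition~\ref{p:fibre} and Lemma~\ref{l:conf}(a) now give both formulas.

Finally, $\theta x_v=1$ in defect zero. So $\theta$ is inverse to the identification $\cH^{h,0}\cong\cH^{h+1,1}$ of Lemma~\ref{l:conf}(a), and induces the identity on the repeated summand. \qed

\section{Proof of Theorem~\ref{thm:odd}}\label{s:odd}

We first invert $\theta$ over a single core.

\begin{prop}\label{p:massey}
For odd $n-m$ and $h\geq1$, the map $\theta\colon H^1(K^{h+2}(\Gamma))\to H^0(K^h(\Gamma))$ is an isomorphism.
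\end{prop}

\begin{proof}
The two spaces have equal dimension by Proposition~\ref{p:fibre} and Lemma~\ref{l:conf}(b), so it suffices to prove surjectivity. Choose a vertex $v$ of $\Gamma$. Let $x=x_v$, and let $y$ attach a cherry at $v$. Contracting the stem of this cherry leaves two hairs at $v$, so
\[
d'x=xd',\qquad d'y+yd'=x^2 .
\]
Let $q\in K^h(\Gamma)$ be a cycle of defect zero. By the same two results, $xq=d'p$ for some $p\in K^{h+1}(\Gamma)$ of defect zero. Then $yq-xp$ has defect one, and it is a cycle:
\[
d'(yq-xp)=x^2q-x^2q=0 .
\]
By \eqref{eq:zero}, the graphs in $p$ and $q$ have no brooms, and all their cherries are attached to trivalent free vertices. Hence $\theta(xp)=0$, while in $\theta(yq)$ only the new cherry contributes. This proves \eqref{eq:main}.
\end{proof}

It remains to read off the theorem. Let $D_k\subset\HGC^{r,h}_{m,n}$ be spanned by the graphs of defect $k$. Write $\delta=\delta'+\delta''$ for the transpose of $d=d'+d''$, and put $Z_k=D_k\cap\ker\delta'$. The filtration by defect is defined by
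\[
F_k^{r,h}=\{f\mid f,\ \delta f\in D_{\geq k}\}=Z_k\oplus D_{>k}.
\]
Taking the component of defect $k$ gives a surjective chain map
\begin{equation}\label{eq:col}
F_k^{r,h}/F_{k+1}^{r,h}\longrightarrow\bigl(Z_k/\delta'D_{k+1},\ \delta''\bigr).
\end{equation}
Its kernel is the cone of the isomorphism $\delta'\colon D_{k+1}/Z_{k+1}\to\delta'D_{k+1}$, so it is a quasi-isomorphism. Its target is dual to $\bigl(H^k(\cG^h,d'),d''\bigr)$. Proposition~\ref{p:fibre} therefore gives
\[
E_1^{k*}\cong\cE(\cH^{h,k})[N_h+k].
\]
By Lemma~\ref{l:conf}, this vanishes for $k\geq2$, equals $\cE(B^h_r)[N_h]$ for $k=0$, and vanishes for $(h,k)=(2,1)$. In particular $d_1=0$ for $h=2$.

For $h=1$, neither signs nor degrees depend on $m$, so the decomposition of Section~\ref{s:even} applies. It respects the filtration, and its summands $I$ and $II$ contribute only to the columns $0$ and $1$, respectively. Thus $d_1=0$ and $E_1^{1*}\cong\cE(\K)[nr-1]$.

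The map $[T,-]$ raises the defect by one and anticommutes with $\delta$. Hence it takes $F^{r,h}_k$ into $F^{r,h+2}_{k+1}$, and it sends $E_1^{1*}$ into $E_1^{2*}=0$. Under \eqref{eq:col}, its effect on column $0$ is induced by the transpose of
\[
6\theta\colon\bigl(H^1(\cG^{h+2},d'),d''\bigr)\longrightarrow\bigl(H^0(\cG^h,d'),d''\bigr).
\]
For $h\geq1$ this is an isomorphism of complexes, by Lemma~\ref{l:theta} and Proposition~\ref{p:massey}. It identifies the column $E_1^{1*}$ for $(r,h+2)$ with $\cE(B^h_r)[N_{h+2}+1]$, where the shift comes from \eqref{eq:deg}. Under this identification $[T,-]$ is the identity. \qed

\begin{rem}
On the rose, the cycle $yq-xp$ projects to $-xp$ in the cellular complex, where $q=\partial p$. So $\theta[xp]=-\partial p$. After rescaling the basis, $\partial$ is the de Rham operator by which the repeated summands are identified in \cite{TW}. The two identifications therefore agree up to a non-zero constant.
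\end{rem}

\begin{rem}
The inverse $s$ in Section~\ref{s:even} is defined on chains, whereas the Massey product requires a choice of $p$ and is defined only on $d'$-homology. This is why the argument gives a splitting in even codimension and a spectral sequence in odd codimension. It does not settle the conjecture in \cite{TW} that $d_1=0$ for all $h$.
\end{rem}

\end{document}
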